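\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\eps{{\varepsilon}}
\def\bs{\backslash}
\def\Kcal{{\mathcal K}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand\GL{\operatorname{GL}}
\newcommand\aut{\operatorname{Aut}}
\newcommand\vol{\operatorname{vol}}
\newcommand\rec{\operatorname{rec}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convex cones of finite type and closed orbits]
{Convex cones of finite type and closed orbits of $\GL(n,\ZZ)$}
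\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Looijenga proved that the convex hull of the lattice points in an open
nondegenerate convex cone is locally polyhedral. We determine the
nondegenerate convex sets for which this holds for all affine lattices.
For cones we bound the number of vertices, modulo a group of automorphisms,
by a volume. We deduce that the integral automorphism group of a cone has a
rational polyhedral fundamental domain if and only if the $\GL(n,\ZZ)$-orbit
of the cone is closed. We also characterize the integral groups of finite
covolume.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be an open convex cone in $V=\RR^n$ which is \emph{nondegenerate},
that is, contains no affine line, and let $L=\ZZ^n$. The fundamental theorem
of Looijenga's paper \cite[Thm.~2.2]{looij} says that the convex hull
$[C\cap L]$ is locally polyhedral. On it rests his theory of pairs of
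\emph{polyhedral type}. These are the pairs $(C_+,\G)$, where $C_+$ is the
convex hull of the rational points of $\bar C$ and $\G\subset\GL(L)$ preserves
$C$, for which $\G\cdot\Pi\supset C$ for some polyhedral cone $\Pi\subset C_+$.
He shows that this happens precisely when the extreme points of $[C\cap L]$
form finitely many $\G$-orbits, and that $\G$ then has a rational polyhedral
fundamental domain in $C_+$.

We sharpen the fundamental theorem in two ways. The first is elementary and
concerns its hypothesis. A nondegenerate convex set $K$ has a locally
polyhedral hull $[K\cap\Lambda]$ for every translate $\Lambda$ of every lattice
if and only if no half line in its relative boundary issues from a point of $K$
(Theorem~\ref{thm:local}).

The second is global and quantitative. Put
\[
E=\{x\in C\mid \text{there is no } v\in L-\{0\}\text{ with } x+v\in C
\text{ and } x-v\in C\}.
\]
Theorem~\ref{thm:count} states that for every $C$, every $\G$ and every
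$\G$-invariant coset $\Lambda$ of $L$,
\[
\#\{\G\text{-orbits of extreme points of }[C\cap\Lambda]\}
\le c(n)\vol(\G\bs E).
\]
When $\G$ is trivial, this bound is sharp for every cone, up to a factor
depending on $n$, if we let $\Lambda$ vary.

Our main result, Theorem~\ref{thm:main}, follows from this estimate.
Let $\aut(C,L)$ be the stabilizer of $C$ in $\GL(L)$.
\begin{quote}
\emph{The pair $(C_+,\aut(C,L))$ is of polyhedral type if and only if the
orbit $\GL(L)\cdot C$ is closed in the space of open nondegenerate convex cones.}
\end{quote}
So a topological condition, with no assumption on the shape or the rationality
of $C$, produces both the automorphisms and the polyhedral cone. In fact there
is a compact set of `reduced' cones, depending only on $n$, which meets every
orbit, and an orbit is closed exactly when it has finitely many reduced members.
One consequence is that every $\G$ of finite Hilbert covolume in the
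projectivization of $C$ is of polyhedral type. Theorem~\ref{thm:covolume}
tells which pairs arise in this way.

Several special cases have a history. For quadratic cones the main theorem
belongs to the reduction theory of indefinite forms. For simplicial cones it
concerns divergent and closed orbits of the diagonal group in the space of
lattices, which were classified by Margulis and by Tomanov and Weiss \cite{tw}.
Arithmetic groups acting on self-dual homogeneous cones are of polyhedral type
by a theorem of Ash \cite[Ch.~II]{amrt}. Gachet \cite{gachet}, motivated by the
Morrison--Kawamata cone conjecture, characterizes polyhedral type for certain
cones cut out of self-dual homogeneous ones by reflection hyperplanes. Actions
of finite covolume are understood for strictly convex domains \cite{clt,cm}
and for reflection groups \cite{fh}, in both cases without an invariant lattice.
The existence of reduced cones is an integral analogue of Benz\'ecri's
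compactness theorem \cite{benzecri}. Hulls of lattice points in polyhedra were
studied by Moussafir \cite{moussafir}, and their closedness for general convex
sets by Dey and Mor\'an \cite{dm}. B\'ar\'any and Matou\v{s}ek \cite{bm} related
the \emph{average} number of vertices for a randomly placed convex body to the
volume of a boundary layer, of which $E$ is an analogue.

Section~1 treats local polyhedrality. In Section~2 we prove a differential
inequality on the affine sphere of $C$. It takes the place of the transitive
Lie group that is available in the classical cases. Section~3 derives from it a
nondivergence estimate, which Section~4 turns into the count of extreme points.
The main theorem is proved in Section~5, and Section~6 deals with finite covolume.

\medskip
\emph{Notational conventions.} We write $[Z]$ for the convex hull of $Z$.
If $K$ is convex, then $\mathring K$ is its relative interior and $\rec(K)$ is the
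recession cone of $\bar K$; see \cite[\S8]{rock}. The open dual
$C^\circ\subset V^*$ consists of the linear forms that are positive on
$\bar C-\{0\}$. The symbols $\|\cdot\|$, $B(p,r)$ and $\vol$ refer to the Euclidean
norm, its open balls and Lebesgue measure, in $V$ and in $V^*$. For
$A,B\in[0,\infty]$, the relation $A\ll B$ means that $A\le cB$ with $c$ depending
only on $n$ and on any parameters shown as subscripts.

\section{Convex Sets and Lattices}

A subset of $V$ is \emph{rationally locally polyhedral} if it meets every
bounded rational polyhedron in a rational polyhedron. By a \emph{boundary half
line} of a convex set $K$ we mean a closed half line in $\bar K-\mathring K$.

\begin{theorem}\label{thm:local}
Let $K\subset V$ be a nondegenerate convex set.
\begin{enumerate}
\item[$(i)$] If no boundary half line issues from a point of $K\cap L$, then
$[K\cap L]$ is rationally locally polyhedral.
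\item[$(ii)$] If a boundary half line issues from a point $p\in K$, then there is
a lattice $L'$ for which $[K\cap(p+L')]$ is not closed.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. We use Kronecker's theorem in the following form.
If $W$ is the smallest rational subspace containing a vector $v$, then for every
$t_0$ the set $\{tv\}_{t>t_0}$ has dense image in $W/(W\cap L)$. The first lemma
is a variant of \cite[Lemma~2.3]{looij}.

\begin{lemma}\label{lemma:kron}
Let $v\ne0$ and $W$ be as above, and let $\pi:V\to V/W$ be the projection.
Let $U\subset V$ be open, with $v\in U$ and $U+\RR_{\ge0}v\subset U$. Then
$\pi(U\cap L)=\pi U\cap\pi L$, and there is a finite $S\subset U\cap L\cap W$ such
that $[S\cup\{0\}]$ is a neighborhood of $2v$ in $W$.
\end{lemma}

\begin{proof}
For $l\in L$, every nonempty open subset of $l+W$ contains a point $u$ with
$u+tv\in L$ for some $t>1$. This gives the first assertion. It also allows us to
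choose a simplex of full dimension in $W$, with $v$ in its interior and with
vertices $u_i\in U$, such that $s_i:=u_i+t_iv\in L$ for certain $t_i>1$.
Write $v=\sum\lambda_iu_i$ with $\lambda_i>0$ and $\sum\lambda_i=1$.
Then $\sum\lambda_is_i=tv$ with $t>2$. So $2v$ lies in the relative interior of the
convex hull of $0$ and the $s_i$. The $s_i$ span a rational subspace of $W$ which
contains $v$, and hence they span $W$.
\end{proof}

\begin{lemma}\label{lemma:segments}
Let $K\subset V$ be a convex set, possibly degenerate, which contains $0$.
Suppose that $p+v$ lies in the interior $U$ of $K$ for all $p\in K\cap L$ and all
nonzero $v\in\rec(K)$. Then for every $R>0$ there is a finite $S\subset K\cap L$
such that $[S]$ contains all points of norm $\le R$ on the segments $[0,x]$,
$x\in K\cap L$. In particular, the convex cone spanned by $K\cap L$ is finitely
generated.
\end{lemma}

\begin{proof}
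We use induction on $\dim V$, the case $V=\{0\}$ being trivial. Let $S_k$ be the
set of points of $K\cap L$ of norm $\le k$. If the assertion fails, then for every
$k>R$ there are $x_k\in K\cap L$ and $t_k\in(0,1]$ with $\|t_kx_k\|\le R$ and
$t_kx_k\notin[S_k]$. We have $\|x_k\|>k$, and since $0\in S_k$ we may increase
$t_k$ until $\|t_kx_k\|=R$. Then $t_k\to0$, and along a subsequence $t_kx_k$ tends
to a nonzero $v\in\rec(K)$. Lemma~\ref{lemma:kron} applies to $U$ and $v$.
Let $S'$ be the finite set it provides.

The set $\pi U$ is open and convex and contains $0$, so the induction hypothesis
applies to it. By Lemma~\ref{lemma:kron}, the cone spanned by $\pi U\cap\pi L$ is
therefore generated by $\pi S''$ for a finite $S''\subset U\cap L$. This cone
contains $\pi x_k$, because $x_k+v\in U$. Write $\pi(t_kx_k)$ as a nonnegative
combination of linearly independent elements of $\pi S''$, and let $y_k$ be the
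corresponding combination of elements of $S''$. As $\pi(t_kx_k)\to0$, the
coefficients tend to $0$. Hence $w_k:=t_kx_k-y_k\in W$ tends to $v$. For large $k$
we thus have $2y_k\in[S''\cup\{0\}]$ and $2w_k\in[S'\cup\{0\}]$. It follows that
$t_kx_k=y_k+w_k\in[S_k]$ for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
$(i)$ The hypothesis says that $p+v\in\mathring K$ for $p\in K\cap L$ and nonzero
$v\in\rec(K)$. We may assume that $0\in K\cap L\ne\{0\}$. Replace $V$ by the span of
$K\cap L$, and $K$ by its intersection with that span. Then
Lemma~\ref{lemma:segments} applies to $K-p$ for every $p\in K\cap L$. Since $K$ is
nondegenerate, there is an affine-linear function $\ell$ with $\ell(x)\ge\|x\|$
on $K$.

Let $z\in[K\cap L]$ satisfy $\ell(z)\le R$. Write it as a convex combination
$\sum_{i=0}^n\lambda_ix_i$ with $x_i\in K\cap L$ and $\lambda_0\ge1/(n+1)$. Then
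$\|x_0\|\le(n+1)R$, which leaves finitely many possibilities for $x_0$. We have
\[
z=\sum_{i=1}^n(\lambda_i+\lambda_0/n)z_i\qquad\text{with } z_i\in[x_0,x_i],
\]
and so $\|z_i\|\le\ell(z_i)\le n(n+1)R$. By Lemma~\ref{lemma:segments}, the $z_i$,
and hence $z$, lie in $[S]$ for a finite $S\subset K\cap L$ independent of $z$.
So on any bounded set, $[K\cap L]$ agrees with the convex hull of finitely many
lattice points.

$(ii)$ Assume that $p=0$ and that the half line is $\RR_{\ge0}v$. Let $W$ be the
span of $K$. There is a nonzero $\xi\in W^*$ with $\xi|K\ge0$ and $\xi(v)=0$.
Choose $L'$ such that $W$ is the smallest $L'$-rational subspace containing $v$.
By Kronecker's theorem there are $x_k\in\mathring K\cap L'$ and $t_k\to\infty$ with
$x_k-t_kv$ bounded. So $v=\lim x_k/t_k$ is in the closure of $[K\cap L']$. If $v$
were in $[K\cap L']$, it would lie in the span of $L'\cap\ker\xi$, contrary to the
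choice of $L'$.
\end{proof}

\begin{remark}
For open $K$, part $(i)$ can also be deduced from Looijenga's theorem by passing to
the cone over $K$. The theorem above allows lattice points on the boundary.
It applies for instance to every closed, strictly convex, nondegenerate set.
\end{remark}

\section{The Canonical Metric of a Cone}

From now on $n\ge2$, $C\subset V$ is an open nondegenerate convex cone, and $\G$ is
a subgroup of $\aut(C,L)$. We rely on the following result. The function $f$ is due
to Cheng and Yau \cite{cy}. The last inequality was proved by Hildebrand
\cite{hild} and by Fox, and the whole statement can be found in \cite{fox}.

\begin{theorem}\label{thm:cy}
There is a smooth function $f:C\to\RR$ with positive definite Hessian which tends
to $\infty$ at $\partial C$ and satisfies $\det D^2f=e^{2f}$. For every
$g\in\GL(V)$ preserving $C$ we have $f(gx)=f(x)-\log|\det g|$. Moreover $f$ is
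self-concordant: $|D^3f(v,v,v)|\le 2D^2f(v,v)^{3/2}$.
\end{theorem}

We write $\la\ ,\ \ra_x$ for the inner product $D^2f_x$, and $|\cdot|_x$ for the
associated norms on $V$ and $V^*$. Put $x^*=-df_x$, and define self-adjoint
operators $A_v$ by $\la A_vu,w\ra_x=D^3f_x(u,v,w)$. Differentiation of
$f(tx)=f(x)-n\log t$ gives
\begin{equation}\label{eq:euler}
x^*=\la x,\cdot\ra_x,\qquad x^*(x)=|x|_x^2=n,\qquad A_vx=-2v.
\end{equation}
We need three standard consequences of self-concordance
\cite[Ch.~2 and App.~1]{nn}. The operator norm of $A_v$ is at most $2|v|_x$, and
\begin{equation}\label{eq:dikin}
x+v\in C\ \text{ if } |v|_x<1,\qquad\quad |y|_x\le x^*(y)\ \text{ if } y\in\bar C.
\end{equation}
These last two statements dualize to
\begin{equation}\label{eq:dual}
|\xi|_x\le\xi(x)\ \text{ if }\xi\in\overline{C^\circ},\qquad\quad
x^*+\eta\in C^\circ\ \text{ if }|\eta|_x<1.
\end{equation}

The hypersurface $\Omega=\{f=0\}$ is the \emph{affine sphere} of $C$. We identify
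functions on $\Omega$ with functions on $C$ that are constant on rays. By
\eqref{eq:euler}, the map $(t,y)\mapsto e^ty$ identifies $(C,D^2f)$ with the
Riemannian product of $(\RR,n\,dt^2)$ and $\Omega$. Let $\mu$ be $\sqrt n$ times the
Riemannian measure of $\Omega$. Then
\begin{equation}\label{eq:measure}
f=-nt,\qquad e^f\,dx=dt\,d\mu.
\end{equation}
Put $\Delta=\sum f^{ij}\partial_i\partial_j$, where $(f^{ij})$ is the inverse of the
Hessian. The cofactor matrix $(e^{2f}f^{ij})$ of the Hessian is divergence free.
So the Laplace--Beltrami operator of $C$ is
$\Delta-\sum f^{ij}f_i\partial_j=\Delta+\sum x_j\partial_j$. On functions on $\Omega$,
therefore, $\Delta$ is the Laplace--Beltrami operator of $\Omega$.

Every $\g\in\G$ takes $|\cdot|_x$ to $|\cdot|_{\g x}$, so that $\G$ acts properly
discontinuously on $C$ and on $\Omega$. Integrals over quotients by $\G$ are
integrals over measurable fundamental domains. They are multiplied by the index
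when we pass to a subgroup. The kernel of $\G\to\GL(L/3L)$ has index $\ll1$ and is
torsion free, and so it acts freely on $C$ and on $C^\circ$.

For a rational subspace $W\subset V$, let $d_W(x)$ be the logarithm of the
covolume of $L\cap W$ in $(W,|\cdot|_x)$. Thus $d_{\{0\}}=0$ and $d_V=f$, and
\[
b_W:=d_W-\frac{\dim W}{n}f
\]
is constant on rays. We show next that $b_W$ is subharmonic. This reflects the
known harmonicity of the map from $\Omega$ to the space of Euclidean metrics
(see Labourie \cite{labourie} for $n=3$, and Rungi \cite{rungi}). What matters for
us is the uniform lower bound in $(ii)$.

\begin{proposition}\label{prop:subharmonic}
$(i)$ We have $|db_W|\le n$ and $\Delta b_W\ge0$.

$(ii)$ Let $\{0\}\ne W_1\subset\dots\subset W_m\ne V$ be rational subspaces, and let
$b=\sum c_jb_{W_j}$ be a convex combination. Then everywhere
\[
|db|^2+\Delta b\ge\frac1{2n^2}.
\]
\end{proposition}

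\begin{proof}
Fix $x\in C$, let $k=\dim W$, and let $P$ be the orthogonal projection onto $W$
for $\la\ ,\ \ra_x$. Choose an orthonormal basis $e_1,\dots,e_n$ whose first $k$
members span $W$. We put $A_i=A_{e_i}$ and denote derivatives of $f$ in this basis
by subscripts. In this proof, operators carry the Hilbert--Schmidt norm. We have
\[
2\,db_W(v)=\tr\big((P-\tfrac kn)A_v\big),
\]
which gives $|db_W|\le n$. If we differentiate $\log\det D^2f=2f$ twice in the
direction $e_p$, we get $\sum_if_{iipp}=2+\sum_{i,q}f_{ipq}^2$. Therefore
\[
2\Delta d_W=\sum_i\Big(\sum_{p\le k}f_{iipp}-\sum_{p,q\le k}f_{ipq}^2\Big)
=2k+\sum_i\sum_{p\le k<q}f_{ipq}^2 .
\]
As $\Delta f=n$, this says that
\[
4\Delta b_W=\sum_i\|A_iP-PA_i\|^2 .
\]
The right hand side is the same for all orthonormal bases, and $(i)$ follows.

For $(ii)$, let $P_j$ be the orthogonal projection onto $W_j$, let $k_j=\dim W_j$,
and put $H=\sum c_j(P_j-k_j/n)$. For $j\le l$ the trace of
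$(P_j-k_j/n)(P_l-k_l/n)$ equals $k_j(n-k_l)/n\ge1/n$. Hence $\|H\|^2\ge1/n$.
By convexity, the commutators $B_i=A_iH-HA_i$ satisfy
$\sum\|B_i\|^2\le4\Delta b$. We now differentiate $b$ in the direction $Hx$.
The symmetry of $D^3f$ and \eqref{eq:euler} give
\[
2\,db(Hx)=\tr(HA_{Hx})=\sum_i\la A_iHx,He_i\ra_x
=-2\|H\|^2+\sum_i\la B_ix,He_i\ra_x .
\]
Since $|x|_x=\sqrt n$, the left hand side has absolute value at most
$2\sqrt n\,\|H\|\,|db|$, and the last sum at most $2\sqrt n\,\|H\|\sqrt{\Delta b}$.
So $|db|+\sqrt{\Delta b}\ge\|H\|/\sqrt n\ge1/n$, which implies $(ii)$.
\end{proof}

We shall also use a maximum principle.

\begin{lemma}\label{lemma:max}
Let $\kappa>0$. If a smooth function $u$ on $\Omega$ is bounded above and satisfies
$\Delta u\ge\kappa u$, then $u\le0$.
\end{lemma}

\begin{proof}
Choose $\xi\in C^\circ$. The function $\rho=\log\xi+f/n$ is constant on rays, tends
to $\infty$ at infinity in $\Omega$, and has $\Delta\rho\le1$. Rescale $\xi$ so that
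$\rho\ge0$. For $\eps>0$ the function $u-\eps\rho$ attains a maximum, and at that
point $\kappa u\le\Delta u\le\eps$. So $u-\eps\rho\le\eps/\kappa$ everywhere.
Now let $\eps\to0$.
\end{proof}

\section{The Thick Part}

\begin{definition}
The \emph{depth} of $x\in C$ is $h(x)=\max_W(-b_W(x))\ge0$, where $W$ runs over the
rational subspaces of $V$. For $T\ge0$ we call $\Omega_T=\{y\in\Omega\mid h(y)\le T\}$
a \emph{thick part} of $\Omega$.
\end{definition}

The maximum exists, because only finitely many $W$ have $d_W(x)$ below a given
bound. The function $h$ is continuous and $\G$-invariant.

\begin{theorem}\label{thm:thick}
For $0<s\le1$ there is a number $T$, depending only on $n$ and $s$, such that
\[
\int_{\G\bs\Omega}e^{-sh}\,d\mu\ \ll_s\ \mu(\G\bs\Omega_T).
\]
\end{theorem}

\begin{proof}
We may assume that $\G$ is torsion free. We replace $h$ by a smooth function,
combining the concave weights of Eskin, Margulis and Mozes \cite[\S5]{emm} with
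the usual regularized maximum. Fix a smooth probability density $\chi$ supported
in $[-1,1]$, and put
\[
c=n^2(n+1)^2\int|\chi'|,\qquad \kappa=\frac{s^2}{4n^2},\qquad
\delta=\frac{\kappa}{sc},\qquad T_0=\frac{n^2+3}{\delta}.
\]
For a rational subspace $W$ of dimension $k$, let $\tau_W=-\delta b_W-4k(n-k)$.
Let $\tau=\max_W\tau_W$, and define
\[
\Phi(x)=\frac1\delta\int_{\RR^{n+1}}\max_W\big(\tau_W(x)+a_{\dim W}\big)\,
\chi(a_0)\cdots\chi(a_n)\,da .
\]
This function is $\G$-invariant. Since $|\delta\Phi-\tau|\le1$ and
$\delta h-n^2\le\tau\le\delta h$, we have $|\Phi-h|\le T_0$. Call $W$ \emph{active}
at $x$ if $\tau_W(x)\ge\tau(x)-3$.

\medskip
\emph{Step 1. The subspaces that are active at $x$ form a chain.}

We use the classical inequality $d_{W\cap W'}+d_{W+W'}\le d_W+d_{W'}$
\cite[Lemma~5.6]{emm}. Let $p$ and $q$ be the codimensions of $W\cap W'$ in $W$ and
in $W'$. The inequality yields
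\[
\tau_{W\cap W'}+\tau_{W+W'}\ge\tau_W+\tau_{W'}+8pq .
\]
If $W$ and $W'$ are active, this gives $2\tau(x)\ge2\tau(x)-6+8pq$, and so $pq=0$.

\medskip
\emph{Step 2. The function $u=e^{-s\Phi}$ is smooth. It satisfies
$\Delta u\ge-\kappa u$ everywhere, and $\Delta u\ge\kappa u$ where $h>T_0$.}

Let $W_1,\dots,W_m$ be the subspaces that are active at $x$. By Step~1 they have
distinct dimensions. The $\tau_W$ are uniformly Lipschitz by
Proposition~\ref{prop:subharmonic}. So on some neighborhood of $x$ all other $W$
satisfy $\tau_W<\tau-2$, and these play no role in the definition of $\Phi$.
On that neighborhood,
\[
\delta\Phi=M(\tau_{W_1},\dots,\tau_{W_m}),\qquad
M(t):=\int_{\RR^m}\max_j(t_j+a_j)\,\chi(a_1)\cdots\chi(a_m)\,da .
\]
The function $M$ is smooth, with $\partial_jM\ge0$, $\sum\partial_jM=1$ and
$|\partial_j\partial_lM|\le\int|\chi'|$. Let $c_j$ be the value of $\partial_jM$ at
$(\tau_{W_1}(x),\dots,\tau_{W_m}(x))$, and put $b=\sum c_jb_{W_j}$. The chain rule
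shows that at $x$ we have $d\Phi=-db$ and $\Delta\Phi\le-\Delta b+\delta c$.
As $\Delta b\ge0$ and $s\le 1$, we find that at $x$
\[
\Delta u/u=s^2|d\Phi|^2-s\Delta\Phi\ge s^2\big(|db|^2+\Delta b\big)-\kappa\ge-\kappa .
\]
If $h(x)>T_0$, then $\tau(x)>3$, so that neither $\{0\}$ nor $V$ is active.
Proposition~\ref{prop:subharmonic} then gives $s^2(|db|^2+\Delta b)\ge2\kappa$.

\medskip
\emph{Step 3 (Conclusion).}

Take $T=4T_0$. We may assume that $\mu(\G\bs\Omega_T)<\infty$. Choose a smooth
$\zeta:\RR\to[0,1]$ which is $1$ on $(-\infty,2T_0]$ and $0$ on $[3T_0,\infty)$, and
put $\psi=2\kappa u\,\zeta(\Phi)$. Then $\psi$ is supported in $\Omega_T$, and
$(\kappa-\Delta)u\le\psi$ by Step~2. Since $u\le e^{sT_0}$, the function $\psi$ is
bounded and integrable on the Riemannian manifold $X=\G\bs\Omega$.

The heat semigroup of a Riemannian manifold preserves positivity and does not
increase integrals of nonnegative functions \cite[Ch.~7 and 8]{grig}. Hence
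$w=\int_0^\infty e^{-\kappa t}e^{t\Delta}\psi\,dt$ is a smooth function on $X$ with
\[
w\ge0,\qquad(\kappa-\Delta)w=\psi,\qquad\kappa\int_Xw\,d\mu\le\int_X\psi\,d\mu .
\]
Lemma~\ref{lemma:max}, applied to $u-w$ on $\Omega$, shows that $u\le w$. Thus
\[
\int_Xe^{-sh}\,d\mu\le e^{sT_0}\int_Xu\,d\mu\le2e^{2sT_0}\mu(\G\bs\Omega_T).\qedhere
\]
\end{proof}

\section{Counting Extreme Points}

For $x\in C$, let $M_C(x)=\{v\in V\mid x+v\in C,\ x-v\in C\}$ be the (centered)
Macbeath region. The set $E$ of the introduction consists of the $x\in C$ with
$M_C(x)\cap L=\{0\}$. It is $\G$-invariant and closed in $C$. By \eqref{eq:dikin},
\begin{equation}\label{eq:long}
|v|_x\ge1\qquad\text{for } x\in E\text{ and } v\in L-\{0\}.
\end{equation}

\begin{definition}
For $r\ge1$, let $\Kcal_r$ be the set of open nondegenerate convex cones
$D\subset V$ such that each of $D$ and $D^\circ$ contains a ball of radius $1$ whose
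center has norm $\le r$. Let $N_r(C,\G)$ be the number of cosets $g\G$ in $\GL(L)$
with $gC\in\Kcal_r$.
\end{definition}

Notice that $N_r(C,\G)=N_r(C^\circ,\G)$, where $\G$ acts contragrediently on $V^*$.

\begin{theorem}\label{thm:count}
There is a number $r_0$, depending only on $n$, such that
\[
\vol(\G\bs E)\ll N_{r_0}(C,\G),\qquad\text{and}\qquad
N_r(C,\G)\ll_r\vol(\G\bs E)\ \text{ for all } r\ge1 .
\]
For every $\G$-invariant coset $\Lambda$ of $L$ in $V$, the number of $\G$-orbits of
extreme points of $[C\cap\Lambda]$ is $\ll\vol(\G\bs E)$.
\end{theorem}

\begin{proof}
Passing to a subgroup multiplies $N_r$ and $\vol(\G\bs E)$ by the index and does
not decrease the number of orbits. So we may assume that $\G$ is torsion free.
Let $T$ be given by Theorem~\ref{thm:thick} for $s=1/n$, and put
\[
I=\int_{\G\bs E}e^{(1-1/n)f}\,dx .
\]

\emph{Step 1. $N_r(C,\G)\ll_r\vol(\G\bs E)$.}

Put $\eps=1/(r^2+r)$. For every $D\in\Kcal_r$ choose balls $B(p_D,1)\subset D$ and
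$B(\eta_D,1)\subset D^\circ$ with centers of norm $\le r$. Then $\|y\|\le\eta_D(y)$
for $y\in D$. If $z\in B(\eps p_D,\eps/2)$ and $v\in M_D(z)$, it follows that
$2\|v\|\le\|z+v\|+\|z-v\|\le2\eta_D(z)<2$. So for such $z$,
\[
B(0,\eps/2)\subset M_D(z)\subset B(0,1).
\]
For $g\in\GL(L)$ with $gC\in\Kcal_r$, the set $U_g=g^{-1}B(\eps p_{gC},\eps/2)$ is
therefore contained in $E$. If $U_g$ meets $U_{g'}$, then the integral matrix
$g'g^{-1}$ maps $B(0,\eps/2)$ into $B(0,1)$. So any point lies in $U_g$ for
$\ll_r1$ elements $g$. Since $U_{g\g}=\g^{-1}U_g$ for $\g\in\G$, we obtain
\[
N_r(C,\G)\vol B(0,\eps/2)=\int_{\G\bs E}\#\{g\mid x\in U_g\}\,dx\ll_r\vol(\G\bs E).
\]

\emph{Step 2. $\mu(\G\bs\Omega_T)\ll N_{r_0}(C,\G)$ for a suitable $r_0$.}

Let $y\in\Omega_T$. For the norm $|\cdot|_y$, the lattice $L$ has covolume $1$ and no
nonzero vector shorter than $e^{-T}$. By Mahler's compactness theorem there is a
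$g\in\GL(L)$ with $a^{-1}|v|_y\le\|gv\|\le a|v|_y$ for all $v$, where $a\ge1$ depends
only on $n$. By \eqref{eq:euler}, \eqref{eq:dikin} and \eqref{eq:dual}, we then have
$\|gy\|\le a\sqrt n$ and $gC\in\Kcal_{r_0}$ with $r_0=a^2\sqrt n$. So modulo $\G$, the
set $(0,1)\cdot\Omega_T$ is covered by $N_{r_0}(C,\G)$ sets of the form
$g^{-1}B(0,a\sqrt n)$. By \eqref{eq:measure}, its volume modulo $\G$ is
$\mu(\G\bs\Omega_T)/n$.

\medskip
\emph{Step 3. $\vol(\G\bs E)\ll I\ll\mu(\G\bs\Omega_T)$.}

By \eqref{eq:long} and Minkowski's theorem there is a $c>0$, depending only on $n$,
such that $d_W\ge-c$ on $E$ for all $W$. In particular $f\ge-c$ on $E$, which gives
the first inequality. It also follows that $h\le f+2c$ on $E$. In the coordinates
of \eqref{eq:measure} this reads $t\le(2c-h)/n$, whereas
$e^{(1-1/n)f}dx=e^t\,dt\,d\mu$. Hence $I\ll\int_{\G\bs\Omega}e^{-h/n}d\mu$, and
Theorem~\ref{thm:thick} applies.

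\medskip
These three steps prove the first assertion. For the second we begin on the dual
side. Let $\Lambda'$ be a $\G$-invariant coset of $L^*$, and let
$S\subset C^\circ\cap\Lambda'$ be the set of extreme points of
$[C^\circ\cap\Lambda']$. We use Khinchin's flatness theorem (see \cite{kl}): there is
an $\omega$, depending only on $n$, such that a bounded open convex set $Q\subset V$
meets every coset of $L$, provided that $\sup_Q\eta-\inf_Q\eta\ge\omega$ for all
nonzero $\eta\in L^*$. For $\xi\in S$ put $Q_\xi=\{x\in C\mid\xi(x)<\omega\}$.

\medskip
\emph{Step 4. For $\xi\in S$ we have $\vol(E\cap Q_\xi)\ge1$.}

Let $\eta\in L^*-\{0\}$. As $\xi$ is extreme, one of $\xi\pm\eta$ is not in $C^\circ$.
So there is an $x\in\bar C$ with $|\eta(x)|\ge\xi(x)=\omega$. Both $0$ and $x$ are in
the closure of $Q_\xi$. By the flatness theorem, $Q_\xi$ therefore meets every coset
of $L$. Among the points of $C$ in a given coset, those that minimize $\xi$ thus
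form a finite nonempty subset of $Q_\xi$. An extreme point of its convex hull is not
the midpoint of two other points of $C$ in the coset, and so it belongs to $E$.
Hence $E\cap Q_\xi$ maps onto $V/L$.

\medskip
\emph{Step 5. For $x\in E$, the set $S_x=\{\xi\in S\mid x\in Q_\xi\}$ has
$\ll e^{(1-1/n)f(x)}$ elements.}

We work in $V^*$ with the norm $|\cdot|_x$ and with balls centered at the origin.
The ball of radius $R$ has Lebesgue measure $R^ne^{f(x)}\vol B(0,1)$.
By \eqref{eq:dual}, $S_x$ lies in the ball of radius $\omega$. By \eqref{eq:long} and
the flatness theorem, that ball contains a measurable fundamental domain for $L^*$.
Comparing volumes, we see that the ball of radius $\omega+1$ contains $\ll e^{f(x)}$
points of $\Lambda'$.

Minkowski's theorem provides a nonzero $\eta\in L^*$ with $|\eta|_x\ll e^{-f(x)/n}$.
The points $\xi+j\eta$, with $\xi\in S_x$ and $j$ an integer in $[0,1/|\eta|_x]$, lie in
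$\Lambda'$ and in the ball of radius $\omega+1$. Each of them arises at most twice,
since a line contains at most two extreme points. So
$\#S_x\ll|\eta|_x\,e^{f(x)}$, as required.

\medskip
\emph{Step 6 (Conclusion).}

Since $\G$ acts freely on $S$, Steps 2 to 5 give
\[
\#(\G\bs S)\le\sum_{\xi\in\G\bs S}\vol(E\cap Q_\xi)=\int_{\G\bs E}\#S_x\,dx
\ll I\ll N_{r_0}(C,\G).
\]
Now apply this with $C^\circ$ in place of $C$. We find that the number of orbits of
extreme points of $[C\cap\Lambda]$ is $\ll N_{r_0}(C^\circ,\G)=N_{r_0}(C,\G)$.
By Step~1 this is $\ll\vol(\G\bs E)$.
\end{proof}

We fix $r_0$ and call the members of $\Kcal_{r_0}$ \emph{reduced}.

\begin{corollary}\label{cor:reduced}
Every open nondegenerate convex cone is $\GL(L)$-equivalent to a reduced one.
\end{corollary}

\begin{proof}
We have $C\in\Kcal_r$ for some $r$, and $N_r(C,\{1\})\ll_r N_{r_0}(C,\{1\})$.
\end{proof}

The bound of Theorem~\ref{thm:count} has the right order for every cone.

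\begin{proposition}
The supremum over all cosets $\Lambda$ of $L$ of the number of extreme points of
$[C\cap\Lambda]$ is at least $(3n)^{-n}\vol(E)$.
\end{proposition}

\begin{proof}
Let $x\in E$ and $z=x/(3n)$. Suppose that $v\in L$, $z+v\in C$ and
$x^*(z+v)\le x^*(z)=\frac13$. Then $|v|_x\le\frac23$ by \eqref{eq:dikin}, and so $v=0$
by \eqref{eq:long}. Hence $z$ is an extreme point of $[C\cap(z+L)]$. It remains to
note that the average over $V/L$ of the number of points of a coset that lie in
$\frac1{3n}E$ is $(3n)^{-n}\vol(E)$.
\end{proof}

\section{Pairs of Polyhedral Type}

Let $\Kcal$ be the set of all open nondegenerate convex cones in $V$. We
topologize it by the Hausdorff distance between the intersections of the cones with
$B(0,1)$. Then $\GL(V)$ acts on $\Kcal$ by homeomorphisms. Each $\Kcal_r$ is compact
by Blaschke's selection theorem, and every point of $\Kcal$ has some $\Kcal_r$ as a
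neighborhood.

\begin{theorem}\label{thm:main}
Let $C$ be an open nondegenerate convex cone and $\G$ a subgroup of $\aut(C,L)$.
The following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] The pair $(C_+,\G)$ is of polyhedral type.
\item[$(ii)$] The volume of $\G\bs E$ is finite.
\item[$(iii)$] The orbit $\GL(L)\cdot C$ is closed in $\Kcal$, and $\G$ has finite
index in $\aut(C,L)$.
\item[$(iv)$] The orbit $\GL(L)\cdot C$ has finitely many reduced members, and $\G$
has finite index in $\aut(C,L)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Observe that $N_r(C,\G)$ is the index of $\G$ in $\aut(C,L)$ times the number of
members of the orbit in $\Kcal_r$.

$(i)\Rightarrow(ii)$. Let $\Pi\subset C_+$ be a polyhedral cone with
$\G\cdot\Pi\supset C$. After enlarging it, we may assume that $\Pi$ is spanned by
nonzero vectors $v_1,\dots,v_m\in\bar C\cap L$. Let $x=\sum t_iv_i\in C$ with all
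$t_i\ge0$. If $t_i>1$, then $x-v_i$ lies strictly between $x\in C$ and
$x-t_iv_i\in\bar C$, so that $x\pm v_i\in C$ and $x\notin E$. Hence $E\cap\Pi$ is
bounded, and its $\G$-translates cover $E$.

$(ii)\Rightarrow(iii)$. By Theorem~\ref{thm:count}, $N_r(C,\G)$ is finite for all $r$.
So the index is finite and the orbit meets every $\Kcal_r$ in a finite set.

$(iii)\Rightarrow(iv)$. The orbit is countable and locally compact. By Baire's
theorem it has an isolated point, and so all its points are isolated. A closed
discrete set meets the compact set $\Kcal_{r_0}$ in a finite set.

$(iv)\Rightarrow(i)$. Here $N_{r_0}(C,\G)<\infty$. By Theorem~\ref{thm:count}, the
extreme points of $[C\cap L]$ form finitely many $\G$-orbits. This is one of the
equivalent conditions for polyhedral type in \cite[Prop.~4.1]{looij}.
\end{proof}

\begin{corollary}
If the orbit of $C$ is closed, then $\aut(C,L)$ is finitely presented and has a
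rational polyhedral fundamental domain in $C_+$. Only countably many orbits of
$\GL(L)$ in $\Kcal$ are closed.
\end{corollary}

\begin{proof}
The first statement holds for all pairs of polyhedral type
\cite[4.14, 4.15]{looij}. The cone $C$ is then determined by finitely many integral
matrices and finitely many integral vectors.
\end{proof}

The case of the trivial group extends Margulis' theorem on divergent orbits
\cite[Appendix]{tw} from simplicial cones to all cones.

\begin{corollary}
The map $g\in\GL(L)\mapsto gC\in\Kcal$ is proper if and only if $\bar C$ is a rational
polyhedral cone.
\end{corollary}

\begin{proof}
The map is proper if and only if all $N_r(C,\{1\})$ are finite. By
Theorems~\ref{thm:count} and~\ref{thm:main}, this means that $(C_+,\{1\})$ is of
polyhedral type.
\end{proof}

\section{Groups of Finite Covolume}

We say that $\G$ has \emph{finite covolume} if $\mu(\G\bs\Omega)<\infty$. This is the
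usual notion of convex projective geometry, because $\mu$ is uniformly comparable
to the volume of the Hilbert metric \cite{bh}.

We adopt the notation of \cite[\S5]{looij}. For a face $F$ of $C_+$, let $V_F$ be its
span, let $F^\dagger$ be the set of forms in $C^\circ_+$ that vanish on $F$, and let
$V^F\supset V_F$ be the annihilator of $F^\dagger$. The face $F$ is \emph{proper} if it
differs from $\{0\}$ and $C_+$.

\begin{theorem}\label{thm:covolume}
The group $\G$ has finite covolume if and only if $(C_+,\G)$ is of polyhedral type
and $V^F\ne V_F$ for every proper face $F$ of $C_+$.
\end{theorem}

We need two results of Looijenga. The first is the Siegel property
\cite[Thm.~3.8]{looij}. It says that for polyhedral cones $\Pi,\Pi'\subset C_+$ the
collection $\{\g\Pi\cap\Pi'\}_{\g\in\G}$ is finite, and that if $\dim\Pi=n$, then
$\g\mathring\Pi$ meets $\mathring\Pi$ for only finitely many $\g$. The second concerns
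a pair of polyhedral type, nonzero faces $F\subset G$ of $C_+$, and a point
$y\in\mathring G$.
\begin{enumerate}
\item[$(*)$] The space $V^F\cap V_G$ is spanned by $V_F$ and by vectors $w$ for which
there is a $z\in V_F$ with $y+mw+m^2z\in G$ for all $m\in\ZZ$.
\end{enumerate}
Indeed, by \cite[Prop.~4.7 and 5.6$(i)$]{looij}, $G$ is itself of polyhedral type, and
the space $V^F$ formed relative to $G$ is $V^F\cap V_G$. By
\cite[Thm.~5.1 and Cor.~5.13]{looij} applied to $G$, the elements $u$ of the
unipotent group attached to $F$ satisfy $u^my=y+mw_u+m^2z_u$ with $z_u\in V_F$, and the
$w_u$ span this space modulo $V_F$.

\begin{proof}[Proof of Theorem \ref{thm:covolume}]
If $\G$ has finite covolume, then $\vol(\G\bs E)<\infty$ by Step~3 of the proof of
Theorem~\ref{thm:count}, and so the pair is of polyhedral type. We therefore assume
polyhedral type from now on. By the Siegel property, $\G$ has finite covolume if and
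only if $\mu(\Omega\cap\Pi)<\infty$ for every cone $\Pi$ spanned by a basis
$v_1,\dots,v_n$ of $V$ contained in $C_+$. Write $x=\sum t_iv_i$ with $t_i>0$, and put
$J=e^{f(x)}t_1\cdots t_n$. By \eqref{eq:measure}, $\mu(\Omega\cap\Pi)$ is a constant
multiple of
\[
\int_{t_n=1}J\,\frac{dt_1}{t_1}\cdots\frac{dt_{n-1}}{t_{n-1}} .
\]
Below, $c$ denotes various positive constants that are independent of $x$.

Suppose first that $V^F=V_F$ for a proper face $F$, of dimension $k$. Take
$v_1,\dots,v_k\in F$. Choose a basis $\xi_1,\dots,\xi_n$ of $V^*$ in $C^\circ_+$ whose last
$n-k$ members lie in $F^\dagger$. Hadamard's inequality in $V^*$ and \eqref{eq:dual}
give $e^{-f(x)}\le c\prod\xi_i(x)$. Consider the region where $t_1\ge1$,
$t_i/t_1\in[1,2]$ for $i\le k$, and $t_i\in[1,2]$ for $i>k$. There we have
$e^{-f(x)}\le ct_1^k$, so that $J$ is bounded away from zero. Hence the integral
diverges.

Suppose next that $V^F\ne V_F$ for all proper faces. Since we may permute the basis,
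it is enough to integrate over $t_1\ge\dots\ge t_n=1$. From $x^*(x)=n$ and
\eqref{eq:dikin} we get $|v_l|_x\le x^*(v_l)\le n/t_l$ for all $l$. Fix $i<n$, and let
$F$ be the face whose relative interior contains $v_1+\dots+v_i$. For $z\in F$ there
is a $c$ with $c(v_1+\dots+v_i)-z\in F$. So for any fixed $z\in V_F$, both $|z|_x$ and
$|x^*(z)|$ are at most $c/t_i$.

Whether $F$ is proper or equal to $C_+$, there is a $w_0\in V^F$ outside the span of
$v_1,\dots,v_i$. Let $j>i$ be the index of its last nonzero coordinate, and let $G$ be
the face whose relative interior contains $y=v_1+\dots+v_j$. Then
$w_0\in V^F\cap V_G$. For $w$ and $z$ as in $(*)$ and $m\ge1$, we apply
\eqref{eq:dikin} to the two points $y\pm mw+m^2z$ and find
\[
m|w|_x\le x^*(y+m^2z)\le c\,(1/t_j+m^2/t_i).
\]
The choice $m=\lceil(t_i/t_j)^{1/2}\rceil$ gives $|w|_x\le c(t_it_j)^{-1/2}$. By $(*)$,
a bound of this form holds for $w_0$ as well. Hadamard's inequality for the basis in
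which $w_0$ replaces $v_j$ now yields
\[
J\le c\,(t_j/t_i)^{1/2}\le c\,(t_{i+1}/t_i)^{1/2}.
\]
Multiplying these inequalities for $i=1,\dots,n-1$, we get $J\le ct_1^{-1/(2n-2)}$.
So the integral converges.
\end{proof}

Fl\'echelles and Hwang \cite[\S1]{fh} note that the uniqueness of the invariant
domain is an open question for groups of finite covolume. For integral groups we
obtain the following.

\begin{corollary}
If $\G$ has finite covolume, then $C$ is the only $\G$-invariant open nondegenerate
convex cone that meets $C$.
\end{corollary}

\begin{proof}
Suppose that such a cone $C'$ strictly contains $C$, and choose
$x\in C'\cap\partial C$. Write $C_+=\G\cdot\Pi$ with $\Pi$ polyhedral. The Siegel
property in $C'$ shows that $C_+$ is closed near $x$. So $x$ lies in a proper face $F$
of $C_+$. As $V^F\ne V_F$, an infinite subgroup of $\G$ fixes $F$ pointwise
\cite[Thm.~5.1 and Cor.~5.13]{looij}. This contradicts the properness of the action on
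$C'$, and so $C$ is maximal.

The criterion of Theorem~\ref{thm:covolume} is self-dual by
\cite[Prop.~4.1 and 5.6$(ii)$]{looij}, since $V^F\ne V_F$ means that
$\dim F+\dim F^\dagger<n$. So $C^\circ$ is maximal too, that is, $C$ is minimal.
If now $C'$ meets $C$, then $C\cap C'=C$ by minimality, and $C'=C$ by maximality.
\end{proof}

\end{document}
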